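\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\tst}[2]{\langle #1\rangle_{#2}}

\title{Multi-Structural Games on Arbitrary Sets of Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fagin, Lenchner, Regan and Vyas determined the largest number $g(r)$ such that $r$ quantifiers can say that a linear order has at least $g(r)$ elements. We extend their theorem to all first-order properties of finite linear orders. Let $s<t$ be the last two sizes at which a property changes its truth value. If $r$ quantifiers express the property, then $t\le g(r)$ and $2s+t\le 2^r$. Conversely, for large $r$, they express it whenever $t\le g(r)$ and $2s+t\le 2^r-8$, regardless of its behavior below $s$. We also show that, for every $r$, every Boolean combination of sentences with $r$ quantifiers is equivalent on finite linear orders to one sentence with $r+1$ quantifiers.
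\end{abstract}

\section{Introduction}

Ehrenfeucht--Fra\"iss\'e games measure quantifier rank, and they can be analyzed one pair of structures at a time. The number of quantifiers is harder to measure, because combining two sentences costs additional quantifiers. The appropriate tool is the multi-structural (MS) game \cite{Imm81,FLRV}, played on two sets $\mathcal A,\mathcal B$ of structures. In each round Spoiler marks an element in every structure on one side. Duplicator answers on the other side, copying structures as often as she likes. She wins if at the end the marks define a partial isomorphism between some pair of structures from opposite sides. Spoiler wins in $r$ rounds exactly when a sentence with $r$ quantifiers separates $\mathcal A$ from $\mathcal B$.

Throughout, linear orders are finite and nonempty, and the vocabulary is $\{<\}$. Put
\[
g(3)=4,\qquad g(r)=\lfloor 2^{r+1}/3\rfloor\quad(r\ne3).
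\]
Fagin, Lenchner, Regan and Vyas solved the game on a pair of linear orders.

\begin{thm}[\cite{FLRV}]\label{thm:flrv}
Two linear orders of different sizes can be distinguished with $r$ quantifiers if and only if the smaller has fewer than $g(r)$ elements. Moreover, $r$ quantifiers express ``there are at least $g(r)$ elements.''
\end{thm}

This does not settle the game on sets. For example, let $\mathcal A$ contain the orders of sizes $9$ and $12$, and $\mathcal B$ those of sizes $10$ and $11$. Since $g(5)=21$, Spoiler wins in five rounds on every pair. We shall see that Duplicator wins the five-round game on $(\mathcal A,\mathcal B)$.

A \emph{threshold} of a property $P$ of linear orders is a number $m\ge2$ such that exactly one of the orders of sizes $m-1$ and $m$ has $P$. The first-order properties are those with finitely many thresholds. Put
\[
K(r)=\begin{cases}2^r&\text{if $r$ is even,}\\ 2^r-1&\text{if $r$ is odd.}\end{cases}
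\]
Our main result says that, up to a small additive error, only the last two thresholds matter.

\begin{thm}\label{thm:main}
Let $t$ be the largest and $s$ the second largest threshold of a first-order property $P$, where a missing threshold counts as $0$.
\begin{enumerate}
\item[(a)] If $r\ge1$ quantifiers express $P$, then $t\le g(r)$ and $2s+t\le K(r)$.
\item[(b)] If $r\ge5$ and $t\le g(r-1)+1$, then $r$ quantifiers express $P$.
\item[(c)] There is an absolute constant $r_0$ such that if $r\ge r_0$, $t\le g(r)$ and $2s+t\le K(r)-7$, then $r$ quantifiers express $P$.
\end{enumerate}
\end{thm}

For $r\ge5$ the constant $K(r)$ in (a) is sharp, since (b) allows $s=g(r-1)$ and $t=s+1$, where $2s+t=K(r)$. For large $r$ the theorem decides whether $r$ quantifiers suffice unless $2s+t$ is one of seven values. The following consequences are exact.

\begin{cor}\label{cor:main}
On finite linear orders:
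\begin{enumerate}
\item[(i)] For every $r\ge1$, every Boolean combination of sentences with $r$ quantifiers is equivalent to a sentence with $r+1$ quantifiers.
\item[(ii)] For $r\ge5$, the largest $T$ such that $r$ quantifiers express every property that is constant on sizes $\ge T$ is $g(r-1)+1$.
\item[(iii)] For $n\ge6$, the number of quantifiers needed to say ``there are exactly $n$ elements'' is the least $r$ with $n\le g(r-1)$.
\end{enumerate}
\end{cor}

\subsection{Related work}

Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta \cite{Beyond} show that MS games on pairs of structures capture Boolean combinations of $r$-quantifier sentences, and that games on sets do not in general reduce to games on pairs. Corollary~\ref{cor:main} measures this difference for linear orders.

The same authors, with Williams \cite{Parallel}, introduce \emph{parallel play}, in which subgames with a common quantifier prefix share their rounds. With constants for the two endpoints, they define a single linear order using a number of quantifiers within $3$ of the optimum. In \cite{Boolean}, parallel play defines any polynomial-size set of $n$-bit strings with $(1+\varepsilon)\log_2 n+O_\varepsilon(1)$ quantifiers. Our Lemma~\ref{lem:real1} is a syntactic version of parallel play, and Lemma~\ref{lem:thr} is the halving strategy of \cite{FLRV,Parallel}. What we call passes are the moves on top of earlier moves studied in \cite{FLRV,Beyond}. They serve the purpose of the atoms of \cite{FLRV}.

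Games in which a block of quantifiers is played at once go back to Thomas \cite{Thomas}; see also Blanchet-Sadri \cite{BS}. Lemma~\ref{lem:transfer} is a one-directional version of the usual interval argument for such games.

Fagin, Lenchner, Vyas and Williams \cite{FLVW} extend Theorem~\ref{thm:flrv} in another direction, to the depth of rooted trees.

\subsection{Overview of the Sections}

Section~\ref{sec:pre} introduces the relations used to compare positions. Section~\ref{sec:upper} proves that $2s+t\le K(r)$. Sections~\ref{sec:short} and~\ref{sec:long} construct the sentences for parts (b) and (c). Section~\ref{sec:final} collects the results and restates them for games.

\section{Preliminaries}\label{sec:pre}

The values of the free variables of a formula, which we call \emph{named points}, cut a linear order into \emph{gaps}. The \emph{length} of a gap is its number of elements plus one. Thus an empty gap has length $1$, and naming an element splits a length into two positive summands. Once the order type of the free variables is fixed, a formula is a Boolean function of the lengths. A sentence has threshold $m$ when its values at lengths $m$ and $m+1$ differ.

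Let $h_k=\lfloor2^{k+1}/3\rfloor$, so that $h_0,h_1,\ldots=0,1,2,5,10,21,\ldots$ and $K(k)=3h_{k-1}+1$. Whenever an odd $k\ge3$ is under discussion we write
\[
w=h_{k-2},\qquad v=h_{k-1}=2w,\qquad u=h_k=2v+1.
\]
Then $h_{k+1}=2u$, $h_{k+2}=4u+1$, and $K(k)$, $K(k+1)$, $K(k+2)$ equal $3v+1$, $3u+1$, $6u+1$.

Define $\lambda(\pi)$ and $\mu(\pi)$ for a quantifier prefix $\pi$ as follows. Both are $0$ for the empty prefix. If the displayed block is maximal, then
\begin{align*}
\lambda(\exists^j\rho)&=(j+1)\lambda(\rho),&\mu(\exists^j\rho)&=(j+1)\mu(\rho)+j,\\
\lambda(\forall^j\rho)&=(j+1)\lambda(\rho)+j,&\mu(\forall^j\rho)&=(j+1)\mu(\rho).
\end{align*}
Write $d\preceq_\pi e$ if $d=e$, or $\lambda(\pi)<d<e$, or $d>e>\mu(\pi)$. Vectors are compared coordinatewise.

\begin{lem}[Transfer Lemma]\label{lem:transfer}
Let $d\preceq_\pi e$. If $\pi=\exists^j\rho$, every splitting of $d$ into at most $j+1$ parts $d_i$ is matched by a splitting of $e$ with $d_i\preceq_\rho e_i$. If $\pi=\forall^j\rho$, every such splitting of $e$ is matched by a splitting of $d$ with $d_i\preceq_\rho e_i$. Consequently, a formula with prefix $\pi$ that is true at a vector of lengths $\bar d$ is true at every $\bar e$ with $\bar d\preceq_\pi\bar e$.
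\end{lem}

\begin{proof}
Let $\pi=\exists^j\rho$. If $d<e$, some part exceeds $\lambda(\rho)$, and we enlarge it. If $d>e$, then $e\ge(j+1)(\mu(\rho)+1)$, so we can reach the sum $e$ by repeatedly decreasing a part that exceeds $\mu(\rho)+1$. The universal case is dual. The last assertion follows by induction on the number of blocks.
\end{proof}

\begin{lem}\label{lem:box}
If $\pi$ has length $r$, then $\lambda(\pi),\mu(\pi)\le h_r$. If $\pi$ ends in $\exists$, then $\lambda(\pi)\le h_{r-1}$.
\end{lem}

\begin{proof}
Induction on blocks gives $3\mu(\pi)\le2^{r+1}-1$ if $\pi$ starts with $\exists$, and $3\mu(\pi)\le2^{r+1}-2$ otherwise. Exchanging the two quantifiers exchanges $\lambda$ and $\mu$. Deleting a final $\exists$ does not change $\lambda$.
\end{proof}

When a prefix is fixed, $\lambda_k,\mu_k,\preceq_k$ refer to its suffix of length $k$, and a formula with that suffix as its prefix has \emph{level} $k$. Let $\pi_k$ be the alternating prefix of length $k$ ending in $\exists$. For these prefixes $\lambda_k=h_{k-1}$ and $\mu_k=h_k$, so
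\begin{equation}\label{eq:rev}
d\preceq_k e\quad\text{implies}\quad d\preceq_{k-1}e\ \text{ and }\ e\preceq_{k-1}d.
\end{equation}

\section{Upper Bounds on the Last Two Thresholds}\label{sec:upper}

We follow both thresholds through a formula at once. The lengths of all gaps other than a distinguished one form its \emph{context}. We use the Transfer Lemma freely.

\begin{defi}
A \emph{configuration} of level $n$ consists of a formula $\phi$ of level $n$, a distinguished gap, contexts $c,c'$ and integers $s,t\ge0$ such that
\begin{itemize}
\item $s=0$, or $\phi(c;s)$ is true and $\phi(c;s+1)$ is false;
\item $t=0$, or $\phi(c';t)$ is false and $\phi(c';t+1)$ is true.
\end{itemize}
Necessarily $s\le\lambda_n$ and $t\le\mu_n$. The \emph{deficit} is $D=2(\lambda_n-s)+(\mu_n-t)$. The configuration is \emph{full} if $s<t$ and $\phi(c;\cdot)$ is false on $(s,t]$.
\end{defi}

Suppose that $\phi=Qx\,\psi$ and that $\psi$ starts with the other quantifier. We say that the configuration \emph{splits} if $s>\lambda_{n-1}$ and $t>\mu_{n-1}$. In that case $s\preceq_{n-1}s+1$ and $t+1\preceq_{n-1}t$, so the following values of $x$ must lie in the distinguished gap.
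\begin{itemize}
\item If $Q=\exists$, witnesses at $(c;s)$ and $(c';t+1)$ give splittings $s=a_1+a_2$ and $t+1=b_1+b_2$. Put $s_i=a_i$ and $t_i=b_i-1$.
\item If $Q=\forall$, counterexamples at $(c;s+1)$ and $(c';t)$ give splittings $s+1=a_1+a_2$ and $t=b_1+b_2$. Put $s_i=a_i-1$ and $t_i=b_i$.
\end{itemize}
We obtain two configurations for $\psi$, the \emph{children}. Child $i$ has numbers $s_i,t_i$ and contexts $(c,a_{3-i})$, $(c',b_{3-i})$. Their deficits satisfy $D=D_1+D_2$. For $j<n$ we also have
\begin{equation}\label{eq:bad}
a_i\not\preceq_j b_i\ \Longrightarrow\ (a_i\le\lambda_j\text{ or }b_i\le\mu_j)\ \Longrightarrow\ D_i\ge\min\{2(\lambda_{n-1}-\lambda_j),\ \mu_{n-1}-\mu_j\}.
\end{equation}
So if the contexts of one child are easy to tell apart, the other child has a large deficit.

\subsection{Alternating prefixes}

A configuration has \emph{grade} $j$ if $c\preceq_jc'$. For $j=1$ we require in addition that $c_i\preceq_2c'_i$ in all but at most one coordinate. Grade $j$ implies all smaller grades, and every configuration has grade $0$. Note that at level $n$ the inequality $D\ge2h_{n-2}$ says exactly that $2s+t\le K(n)$.

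\begin{prop}\label{prop:alt}
A configuration with prefix $\pi_n$, $n\ge3$, and grade $j\le n-2$ has $D\ge2h_j$, except possibly when $n$ is odd, $j=n-2$ and the configuration is not full. In that case $D\ge\max\{1,2h_j-2\}$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $j=0$ is trivial. If the configuration does not split, then $D\ge\min\{2(h_{n-1}-h_{n-2}),h_n-h_{n-1}\}\ge2h_{n-2}$. So assume that it splits; then $s<t$.

We shall use the following consequence of the statement at an odd level $n$:
\begin{equation}\label{eq:cons}
\text{a configuration of grade $n-1$ has }D\ge2h_{n-2}.
\end{equation}
Indeed, if it splits, the witness at $(c;s)$ also works at $(c';s)$. Replacing $c$ by $c'$, and $s$ by the largest $s'<t$ with $\phi(c';s')$ true, gives a full configuration of no larger deficit.

\medskip\noindent\emph{Case $n=3$, $j=1$.}
Here $s=2$, $D=5-t$, $\psi=\forall y\exists z\,\theta$, and $\psi(c;1,1)$ is true. Suppose $t\ge4$. Since $b_i\le3$, we may assume $b_1=3$. A counterexample $y$ at $(c';2,b_2)$ lies in the first gap, because $3\preceq_12$. Hence at $(c';3,b_2)$, for $y$ in the first gap, the witness $z$ must be the other element of that gap. These witnesses work in every context. Thus, when the first gap has length $3$, it contains no counterexample.

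If the configuration were full, $\psi(c;3,1)$ would be false. Since $1\preceq_13$, its counterexample would also refute $\psi(c;1,1)$. So a full configuration has $t\le3$ and $D\ge2$.

It remains to exclude $t=5$ in general. Then $b_1=b_2=3$, and $\phi(c';4)$ is false since $4\preceq_35$. A counterexample $y$ at $(c';3,1)$ lies in neither of the two gaps. If it were a named point, or lay in a gap with $c_i\preceq_2c_i'$, it would transfer to a counterexample at $(c;1,1)$. So it lies in the unique exceptional gap $J$. Symmetrically, a counterexample at $(c';1,3)$ lies in $J$, which shows that $\theta$ fails whenever $y\in J$ and $z$ is in the second gap. The first counterexample therefore refutes $\psi(c';3,3)$, a contradiction.

\medskip\noindent\emph{Case $1\le j\le n-3$.}
Let $j^*=\max\{j,2\}$. If $a_i\preceq_{j^*}b_i$ for both $i$, both children have grade $j$, and each has deficit at least $\max\{1,2h_j-2\}\ge h_j$. Otherwise \eqref{eq:bad} gives $D\ge\min\{2(h_{n-2}-h_{j^*-1}),h_{n-1}-h_{j^*}\}\ge2h_j$.

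\medskip\noindent\emph{Case $n=k+1$, $j=k-1$, with $k\ge3$ odd.}
We need $D\ge2v=4w$, and $D_i=2(v+1-a_i)+(u-b_i)$. If $a_i\preceq_{k-1}b_i$ for both $i$, apply \eqref{eq:cons} to both children.

Otherwise, say $a_2\not\preceq_{k-1}b_2$, and let $m\le k-2$ be largest with $a_2\preceq_mb_2$. Then $a_2\le h_m$ or $b_2\le h_{m+1}$, so $D_2\ge2v-2h_m$. Child 1 has grade $m$, which finishes the proof if $m<k-2$. If $m=k-2$, then $D_1\ge2w-2$. Also $D_2\ge2w+2$, unless $(a_2,b_2)=(v+1,v)$, when $D_2=2w+1$.

In this last situation, $a_1\not\preceq_{k-1}b_1$ would give $D_1\ge2w+1$, as required. So suppose $a_1\preceq_{k-1}b_1$. Now $\psi(c;a_1,v)$ is true, since $a_1+v=s$, and $\psi(c;a_1,v+1)$ is false. As $v\preceq_{k-1}v+1$, the witness for the former lies in the second gap. It then witnesses $\psi(c';b_1,v)$, which is false.

\medskip\noindent\emph{Case $n=k+2$, $j=k$, with $k\ge3$ odd.}
Now $D_i=2(u-a_i)+(2u+1-b_i)$. If, say, $a_2\not\preceq_kb_2$, take the largest $m\le k-1$ with $a_2\preceq_mb_2$. As before $D_2\ge2u-2h_m$, and $D_1\ge2h_m$ by induction. So assume $a_i\preceq_kb_i$ for both $i$. Then $D_i\ge2v$, whence $D\ge2u-2$.

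Suppose the configuration is full. We must gain $2$ more. If $a_i=b_i$, then $D_i\ge u+1=2v+2$. Otherwise $v<a_i<b_i$ for both $i$, and by symmetry it suffices to refute $D_1=2v$. That equation says $2s_1+t_1=3u+1$, so $v<s_1\le u<t_1$.

Let $C=(c,a_2)\preceq_kC'=(c',b_2)$ and $\psi=\forall y\,\chi$. A counterexample at $(C';t_1)$ splits $t_1=e_1+e_2$. The formula $\chi(C';e_1,e_2)$ is false and becomes true when either $e_i$ is increased by one. In particular $e_i\le u$.

We claim that $e_1,e_2>v$. If $e_1\le v$, then $\chi(C;e_1,s_1-e_1)$ is true, and so is $\chi(C';e_1,s_1-e_1)$. The largest $s'<e_2$ with $\chi(C';e_1,s')$ true gives a full configuration of level $k$ with equal contexts. It has $2s'+e_2\ge3u+1-3v>K(k)$, contrary to the induction hypothesis. The same argument applies to $e_2$.

Since $s<b_1+a_2\le t$, fullness makes $\psi(C;t_1+1)$ false. As $s_1\preceq_kt_1+1$, a counterexample splits $t_1+1=d_1+d_2$. So $\chi(C;d_1,d_2)$ is false, while $\chi(C';d_1,d_2)$ is true. By \eqref{eq:rev}, $C'\preceq_{k-1}C$, so the witness for the latter lies in a gap of the context. If $d_1,d_2>w$, then $d_i\preceq_{k-1}e_i$, and this witness would make $\chi(C';e_1,e_2)$ true. Hence we may assume $d_1\le w$.

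Choose $m\le k-2$ with $h_{m-1}<d_1\le h_m$, so that $d_1\preceq_me_1$. Let $s'<d_2$ be largest with $\chi(C;d_1,s')$ true. Then $s_1-d_1\le s'\le v<e_2<d_2$. The numbers $s',e_2$ and the contexts $(C,d_1),(C',e_1)$ form a full configuration of level $k$ and grade $m$. Its deficit is at most
\[
2(v-s_1+d_1)+(u-t_1+e_1)\le2d_1-2<2h_m,
\]
again contrary to the induction hypothesis.
\end{proof}

\subsection{Arbitrary prefixes}

One family of prefixes needs a separate argument.

\begin{lem}\label{lem:double}
Let the prefix be $\pi_i\forall\forall\pi_k$ with $i\ge1$ and $k$ odd, and let $m=k+2$. A configuration of level $m+i$ with $c\preceq_mc'$ has $D\ge2^{i-1}$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_m=3h_{k-1}+2$ and $\mu=\mu_m=3h_k$. Let $i=1$ and suppose $D=0$. Then the configuration splits, with $a_1=a_2=\lambda$ and $b_1=b_2=\mu+1$. Thus $\psi(c';\lambda,\lambda)$ and $\psi(c';\mu+1,\mu+1)$ are true. But $\psi(c';\mu+1,\lambda)$ is false, since $\mu+1+\lambda\preceq_{m+1}t$. Consider a counterexample $(y_1,y_2)$, and note that $\lambda>h_k=\lambda(\forall\pi_k)=\mu(\pi_k)$. If at most one of its points lies in the first gap, it transfers to $(c';\lambda,\lambda)$. Otherwise neither lies in the second gap, and it transfers to $(c';\mu+1,\mu+1)$. Both are impossible.

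For $i\ge2$ put $N=2^{i-1}$. We have $\lambda_{m+i-1}\ge N\lambda$ and $\mu_{m+i-1}\ge N\mu$. If the configuration does not split, then $D\ge N$. If it splits and some $a_\ell\not\preceq_mb_\ell$, then \eqref{eq:bad} gives $D\ge3(N-1)\ge N$. Otherwise apply induction to both children.
\end{proof}

\begin{thm}\label{thm:upper}
The last two thresholds of a sentence with $r\ge3$ quantifiers satisfy $2s+t\le K(r)$.
\end{thm}

\begin{proof}
Put the sentence in prenex form and negate it if necessary, so that its prefix ends in $\exists$. By Lemma~\ref{lem:box}, $t\le h_r$. The claim is clear if $s=0$ or $t\le h_{r-1}$. Otherwise $t>\lambda_r$, so the sentence is false at length $t$. We thus have a full configuration with empty contexts. Proposition~\ref{prop:alt} handles the prefix $\pi_r$.

For other prefixes $\pi$ put $R(\pi)=(2\lambda(\pi)+\mu(\pi)+2)/2^{|\pi|}$, so that $2s+t=2^rR(\pi)-2-D$. It suffices to have $R(\pi)\le1$. Prepending a new block of length $j$ multiplies $R$ by at most $(j+1)/2^j$. Consider the rightmost block of length $j\ge2$, and let it be followed by $\pi_k$, $k\ge0$. The recurrences give
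\[
R(\exists^j\pi_k)=\frac{(j+1)(2^{k+2}-1)+3}{3\cdot2^{k+j}}\quad(k\text{ even}),\qquad
R(\forall^j\pi_k)=\frac{(j+1)(2^{k+2}+1)}{3\cdot2^{k+j}}\quad(k\text{ odd}).
\]
The first is at most $1$. The second is at most $1$ if $j\ge3$. If $j=2$ it equals $1+2^{-k-2}\le9/8$, and any further block of length at least two brings $R$ below $1$.

This leaves $\pi=\pi_i\forall\forall\pi_k$. If $i=0$, then $2s+t\le2^r-1$. If $i\ge1$, then $R(\pi)\le R(\exists\forall\forall\pi_k)=1+2^{-k-3}$. So $2s+t\le2^r+2^{i-1}-2-D$, and Lemma~\ref{lem:double} finishes the proof.
\end{proof}

\section{Lower Bounds: Thresholds up to $g(r-1)+1$}\label{sec:short}

From now on a letter denotes both a gap and its length, and $Qx\in d$ ranges over the elements of the gap $d$.

\begin{defi}
A \emph{$1$-form} is a formula $\exists z\,\theta$ with $\theta$ quantifier-free. For odd $k\ge3$, a \emph{$k$-form} is a disjunction of \emph{moves} $\exists x\in d\;\psi$, at most one for each gap $d$, and \emph{passes} $[\psi]$, where every $\psi$ is a $(k-1)$-form. For even $k$ it is a conjunction of moves $\forall x\in d\;\psi$, again at most one for each gap, and passes. We call $\psi$ the \emph{body} of the move.
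\end{defi}

The brackets do not affect the meaning. We view a form as a tree whose nodes are forms and whose edges are moves and passes. The $1$-forms include $\top$, $\bot$ and $d>1$, and are closed under disjunction. The condition $d=1$ is the move $\forall x\in d\;\bot$. A form becomes a form of any higher level by a chain of single passes. We omit the brackets around $1$-forms when no confusion can arise.

\begin{lem}\label{lem:real1}
If no node of a $k$-form has more passes than distinct named points, then the form is equivalent to a formula with prefix $\pi_k$.
\end{lem}

\begin{proof}
Assign distinct named points $y_i$ to the passes $[\psi_i]$. A disjunction is equivalent to
\[
\exists x\Big(\bigvee_d(x\in d\wedge\psi_d)\vee\bigvee_i(x=y_i\wedge\psi_i)\Big).
\]
The guards are quantifier-free and mutually exclusive, so the common prefix $\pi_{k-1}$ given by induction can be pulled out. Conjunctions are dual.
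\end{proof}

A \emph{table} $f$ of \emph{shape} $(s,t)$, where $s\le t\le\infty$, assigns a formula $f(N)$ to each length $N\ge2$. It is an arbitrary $1$-form if $N\le s$, it is $\bot$ if $s<N\le t$, and it is $\top$ if $N>t$. A \emph{test} $\tst{f(N)}k$ is a $k$-form consisting of a single move in the gap $N$ that is equivalent to $f(N)$ whenever $N\ge2$. On an empty gap a test is false for odd $k$ and true for even $k$. We insist on a single move because a sentence has no named point on which to pass in its first round.

\begin{lem}\label{lem:thr}
For $0\le\tau\le h_k$ there is a test $\tst{N>\tau}k$, and a $k$-form equivalent to $N>\tau$ for all $N\ge1$. Each of their nodes has at most two passes, and these are $1$-forms.
\end{lem}

\begin{proof}
The form is $\top$ if $\tau=0$. Otherwise it is the test, conjoined with $[N>1]$ if $k$ is even. For $\tau\le1$ the test has body $\top$. For $\tau\ge2$, let its move split $N$ into $d_1,d_2$. If $k$ is odd, use the body $d_1>\tau_1\wedge d_2>\tau_2$, where $\tau=\tau_1+\tau_2+1$ and $0\le\tau_i\le h_{k-1}$. If $k$ is even, use $d_1>\tau_1\vee d_2>\tau_2$, where $\tau=\tau_1+\tau_2$ and $1\le\tau_i\le h_{k-1}$.
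\end{proof}

The next two steps reduce a test for $f$ to tests one level lower. In both, $k\ge3$ is odd, the move splits $N$ into $p,d$, and we display its body. A large $N$ is looked up by cutting off a part $p$ of known length. A small $N$ is looked up by taking $d=1$.

\medskip\noindent\textbf{Step E0} (level $k+2$).
Let $f_1(p)=f(p+1)\vee(d>1)$ for $p\le u$, and $f_1(p)=\bot$ for $p>u$. The body is
\[
\tst{f_1(p)}{k+1}\wedge\tst{f(u+d)}{k+1}\wedge\big[\tst{p\ge u}k\vee[d=1\wedge(p>1\vee f(2))]\big].
\]
It has the value $f(N)$ if $p=u$, or if $p<u$ and $d=1$. Otherwise it is false. Every $N\ge2$ has a splitting of the first kind, so the existential move is a test for $f$.

\medskip\noindent\textbf{Step A0} (level $k+1$).
Let $m=v+1$. Let $f_1(p)=f(p+1)\vee(d>1)$ for $p<m$, $f_1(m)=\bot$, and $f_1(p)=\top$ for $p>m$. The body is
\begin{equation}\label{eq:A0}
\tst{f_1(p)}k\vee\tst{f(m+d)}k\vee[d=1\wedge p\ge m\wedge f(m+1)]\vee[p=1\wedge(d>1\vee f(2))].
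\end{equation}
It has the value $f(N)$ if $p=m$, or if $p<m$ and $d=1$. Otherwise it is true. So the universal move is a test for $f$.

\medskip
Call a table \emph{short} at level $n$ if it has shape $(h_{n-1},t)$ with $t\in\{h_{n-1},h_{n-1}+1,\infty\}$.

\begin{lem}\label{lem:short}
Every table that is short at level $n\ge2$ has a test of level $n$ with at most two passes at each node.
\end{lem}

\begin{proof}
At level $2$ the short tables are $\top$, $N>2$ and $\bot$. At level $3$ use the body $p=1\wedge\tst{f(1+d)}2\wedge[d>1\vee f(2)]$. At higher levels use E0 or A0. In each case the tables in the body are short one level lower.
\end{proof}

\begin{thm}\label{thm:short}
If $r\ge5$, every property whose thresholds are at most $h_{r-1}+1$ is expressible with $r$ quantifiers.
\end{thm}

\begin{proof}
The property is a short table at level $r$ with entries $\top$ and $\bot$. Take its test. To apply Lemma~\ref{lem:real1} we need only inspect the nodes with one named point. These are the body of the first move and the nodes reached from it by passes. For odd $r$, Step E0 shows that each has at most one pass. For even $r=k+1$, replace the two passes of \eqref{eq:A0} by the equivalent single pass
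\[
\Big[\tst{p>v}{k-1}\wedge\big[\exists y\in p\,(d=1\wedge f(v+2))\vee[p=1\wedge(d>1\vee f(2))]\big]\Big].
\]
Its second conjunct is a $3$-form, which is allowed because $k\ge5$.
\end{proof}

\section{Lower Bounds: A Large Last Threshold}\label{sec:long}

We shall now need more passes, but most will be very simple. A pass is \emph{cheap} if it is a $1$-form or a $2$-form with at most three quantifiers, and \emph{costly} otherwise.

\begin{lem}\label{lem:real2}
For each $c$ there is $r_0$ with the following property. Let a sentence be a test of level $r\ge r_0$ in which every node has at most $c$ passes, no node has more costly passes than distinct named points, and no branch has more than two costly passes. Then it is equivalent to a sentence with prefix $\pi_r$.
\end{lem}

\begin{proof}
Consider the nodes outside cheap passes. At depth $i$ they have at least $i-2$ distinct named points. So from depth $M=c+3$ on, Lemma~\ref{lem:real1} applies with a point to spare.

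Let $\gamma,\delta$ range over Boolean combinations of cheap passes at the nodes of one branch down to depth $M+1$. These need a number of quantifiers bounded in terms of $c$. For large $r$ they can therefore be written with any prefix $\pi_n$, $n\ge r-M-2$. Call $(\phi\wedge\gamma)\vee\delta$ a \emph{modification} of $\phi$. It equals $(\phi\vee\delta)\wedge(\gamma\vee\delta)$, so the notion is self-dual.

We show, for $i=M,\ldots,1$, that every modification of a node $\phi$ at depth $i$ can be written with prefix $\pi_{r-i}$. By duality let $\phi$ be a disjunction. If $i=M$, make $\delta$ a new pass and conjoin $\gamma$ to each child, using the spare points. If $i<M$, absorb the cheap passes of $\phi$ into $\delta$, and conjoin $\gamma$ to each remaining child. Then disjoin $\delta$ to a costly pass, or make it the only pass if none is costly. The children have been replaced by modifications, and there are enough named points for the passes. The proof of Lemma~\ref{lem:real1} now applies at this node.
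\end{proof}

\subsection{Three further steps}

Throughout, $k\ge3$ is odd. We allow a table at level $k$ or $k+1$ to have a \emph{tail}: its value above $t$ may be a condition $e>\tau$ on another gap $e$, instead of $\top$. The tail is \emph{light} if $\tau=1$ and \emph{heavy} if $\tau=v$. Steps E0 and A0 hand the tail to the shifted table; we use E0 only when the tail is not heavy.

A table with $s\le1$ is a threshold with a tail, and Lemma~\ref{lem:thr} provides its test. At level $k$, conjoin the $(k-1)$-form of the tail to the body. At level $k+1$, where we always have $t\ge2$, do this to both tests in the body.

In each of the following steps $f$ has shape $(s,t)$.

\medskip\noindent\textbf{Step E1} (level $k+2$).
Choose $\varepsilon\in\{0,1\}$, put $t_1=t-2u-1+\varepsilon$, and choose $s_1<t_1$ with $\max\{1,s-v\}\le s_1\le u$. The move splits $N$ into $a,b$. Let $f_1$ have shape $(s_1,t_1)$, entries $f_1(a)=f(a+1)\vee(b>1)$ for $a\le s_1$, and the heavy tail $b>v$. Let $f_2(b)=f(s_1+b)$ for $b\le v$ and $f_2(b)=\bot$ otherwise; this table is short. The body is
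\[
\tst{f_1(a)}{k+1}\wedge(\forall y\in b\;\rho)\wedge\big[\tst{a>s_1}k\vee\tst{f_2(b)}k\vee[b=1]\big]\wedge[a>1\vee b>1\vee f(2)],
\]
where $y$ splits $b$ into $b_1,b_2$ and $\rho$ is
\[
(b_1=1\wedge a\ge s_1)\vee\big(b_1>1\wedge(b_1>u\vee b_2>u-\varepsilon\vee b_1\le w\vee b_2<w)\big).
\]
To write $\rho$ as a $k$-form, use three threshold tests for the lower bounds and two passes with short tests for the upper bounds. Conjoin $b_1=1$ or $b_1>1$ inside each. (If $s_1=1$ the first disjunct is a cheap pass, and if $w=1$ the last is omitted.) The move $\forall y\in b\;\rho$ says that $b=1$, or that $a\ge s_1$ and $b\notin(v,2u-\varepsilon]$. Hence the body has the value
\begin{itemize}
\item $f(N)$, if $b=1$ and $a\le s_1$, or if $2\le b\le v$ and $a=s_1$;
\item $\top$, if $a>t_1$ and $b>2u-\varepsilon$;
\item $\bot$ otherwise.
\end{itemize}
The first case covers exactly the lengths $N\le s_1+v$, and the second exactly the lengths $N>t$. So we have a test for $f$.

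If $f$ has a tail $e>\tau$, conjoin $e>1$ to the body of $\tst{a>s_1}k$. If the tail is heavy, also add the move $\forall y\in e\,(\eta\vee\tst{b\le v}k\vee[b=1])$, where $\eta$ is the body of $\tst{e>\tau}{k+1}$. This imposes $e>\tau$ exactly when $b>v$.

\medskip\noindent\textbf{Step A1} (level $k+1$).
Put $t_1=t-u$ and $s_1=\max\{1,s-w-1\}$, and assume $s_1<\min\{t_1,v\}$. The move splits $N$ into $p,d$. Let $f_1$ have shape $(s_1,t_1)$, entries $f_1(d)=f(d+1)\vee(p>1)$ for $d\le s_1$, and no tail. Let $f_2$ have shape $(w,u)$, entries $f_2(p)=f(s_1+1+p)$ for $p\le w$, and the tail of $f$. The body is
\begin{multline}\label{eq:A1}
\tst{f_1(d)}k\vee\tst{f_2(p)}k\vee[p\le w\wedge d>s_1+1]\vee[p=1\wedge d>s_1\wedge f(s_1+2)]\\
\vee[d=1\wedge(p>1\vee f(2))].
\end{multline}
It has the value $f(N)$ if $p=1$ and $d\le s_1$, or if $p\le w$ and $d=s_1+1$. These splittings cover exactly the lengths $N\le s_1+w+1$. At any other splitting it is false exactly when $p>w$, $s_1<d\le t_1$, and either $p\le u$ or the tail fails. Those splittings cover $(s_1+w+1,t]$ if the tail holds, and $(s_1+w+1,\infty)$ if it fails. So we have a test for $f$.

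\medskip\noindent\textbf{Step A2} (level $k+1$).
This step applies to a table with $t>v$ that has just been produced by E1. Thus $f$ has tail $b>v$, and its entries up to $s<t$ are true when $b>1$. Use \eqref{eq:A0} with these changes: take $m=v$, let $f_1(p)=\bot$ for all $p\ge v$, give the shifted table the light tail $b>1$, and add the pass $[p>v\wedge\tst{b>v}{k-1}]$.

If $b=1$ or $b>v$, the two tails agree and the new pass says $p>v$, so the analysis of A0 applies. If $2\le b\le v$, the body is false exactly when
\[
(p<v,\ d=1\text{ and }N>s)\quad\text{or}\quad(p\ge v\text{ and }s<v+d\le t).
\]
Such a splitting exists exactly when $N>s$, as required.

\medskip
The next lemma supplies the test for $f_2$ in Step A1.

\begin{lem}\label{lem:extreme}
Every table of shape $(w,u)$, with or without a tail, has a test of level $k$.
\end{lem}

\begin{proof}
For $k=3$ we have $w=1$, so the table is a threshold with a tail. At level $k+2$, Step E1 with $\varepsilon=0$ reduces the shape $(u,4u+1)$ to $(v+1,2u)$. Step A1 reduces this to two tables of shape $(w,u)$.
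\end{proof}

Call a table \emph{pure} if it has no tail and all its entries up to $s$ are $\top$. Define sets of integers $X_3=\{0,1\}$ and $X_{k+2}=X_k\cup[v+1,u]$. Then $X_k\subseteq[0,w]$, and $X_k+X_k=[0,v]$ by induction.

\begin{lem}\label{lem:pure}
\begin{enumerate}
\item[(a)] For $x\in X_k$, the pure table of shape $(w+x,u-2x)$ has a test of level $k$.
\item[(b)] For $0\le x\le v$, the pure table of shape $(v+1+x,2u-2x)$ has a test of level $k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=3$, the tables in (a) are a threshold and a short table.

To deduce (b) from (a), write $x=x_1+x_2$ with $x_i\in X_k$, and let $f_i$ be the corresponding tables. The body $\tst{f_1(d_1)}k\vee\tst{f_2(d_2)}k\vee[d_1=1]\vee[d_2=1]$ is false exactly when $w+x_i<d_i\le u-2x_i$ for both $i$. The sums of such pairs fill $(v+1+x,2u-2x]$.

Now consider (a) at level $k+2$, where the shape is $(u+x,4u+1-2x)$. If $x>v$, Step E0 reduces it to (b) for $x-v-1$. If $x\in X_k$, Steps E1 and A1 reduce it to (a) at level $k$. In this use of A1 all entries up to $s$ are $\top$, so the first two passes of \eqref{eq:A1} can be replaced by $[p\le w]$. The assumption $s_1<v$ is then unnecessary.
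\end{proof}

\subsection{The recursion}

\begin{thm}\label{thm:long}
For large $r$, every property with $t\le h_r$ and $2s+t\le K(r)-7$ is expressible with $r$ quantifiers.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:short} we may assume $t\ge h_{r-1}$. After complementing if necessary, the property is a table of shape $(s,t)$. Define the \emph{slack} of a shape at level $n$ as $K(n)-2s-t$. We reduce the table level by level, keeping $h_{n-1}\le t\le h_n$ and slack at least $4$. These imply $s\le h_{n-1}-2$, which gives the side conditions of the steps. We stop as soon as $s\le1$, as happens by level $3$, since the table is then a threshold with a tail. The rules are as follows.
\[
\begin{array}{c|l|c|l|c}
\text{level}&\text{condition}&\text{step}&\text{new shape}&\text{slack lost}\\\hline
k+2&t<3u&\text{E0}&(s-u,\ t-u)&0\\
k+2&t\ge3u&\text{E1}&(s-v,\ t-2u-1+\varepsilon)&\varepsilon\\
k+1&t>u+v&\text{A1}&(s-w-1,\ t-u)&0\\
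k+1&t\le v+3w,\text{ heavy tail}&\text{A2}&(s-v,\ t-v)&3\\
k+1&\text{otherwise}&\text{A0}&(s-v-1,\ t-v-1)&0
\end{array}
\]
In E1 and A1 a first coordinate below $1$ is raised to $1$, and we then stop. In E1 we take $\varepsilon=1$ exactly when $t$ is odd and $t\le2u+v+3w$. After A2 the new $t$ is at most $3w$, and we continue with E0 even if it equals $3w$. If A0 hands on a heavy tail, the new $t$ is at least $3w$, so E1 comes next. Thus E0 never receives a heavy tail. All the other tests in these steps come from Lemmas~\ref{lem:thr}, \ref{lem:short} and~\ref{lem:extreme}.

Unless we are about to stop, slack is lost only when E1 is followed by A2. The pair loses at most $4$, and it loses $4$ only if $t$ was odd, that is, only if the slack was even. So after its first occurrence the slack is still at least $4$.

\medskip\noindent\emph{The second occurrence.}
Suppose the pair is about to occur again, starting at level $k+2$. We finish the construction there. By the choice of $\varepsilon$, the number $t_1$ is odd and lies in $[u,v+3w]$. Take $s_1=(3u-2-t_1)/2$. Since the slack is at least $4$, we have $s-v\le s_1<u$.

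Apply E1, but replace the entries of $f_1$ up to $s_1$ by $\top$ and add the pass $[b>1]$. The resulting test gives $f(N)$ for $N\ge s_1+2$, and $\bot$ for smaller $N$. To restore the small values, let $f'$ agree with $f$ up to $s_1+1$ and be $\bot$ above. This table is short at level $k+1$. Add the pass $[\tst{f'(N)}{k+1}\wedge N>1]$ to the disjunction in which our test occurs. At least four moves precede that node.

Now apply A2. Since $b>1$ is enforced, its light tail can be dropped. What remains is the pure table of shape $(s_1-v,t_1-v)=(w+x,u-2x)$, where $(w+1)/2\le x\le w$. Such an $x$ belongs to $X_k$, so Lemma~\ref{lem:pure} completes the test.

\medskip\noindent\emph{Counting passes.}
We check the hypotheses of Lemma~\ref{lem:real2}. Each node has a bounded number of passes. A costly pass contains only cheap conditions, thresholds and short tests. A costly pass inside a short test contains only cheap conditions and thresholds. So a branch has at most two costly passes.

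A node entered by a costly pass has no costly passes of its own. Every other node has at most two, apart from the node just altered, which has at most three and has at least four named points. Hence only the body of the first move, with its one named point, can violate the hypotheses. Steps E0, E1 and A0 put one costly pass there, but A1 puts two.

Suppose then that the first step is A1. Here $f(s_1+2)$ is $\top$ or $\bot$. If it is $\bot$, delete the second pass of \eqref{eq:A1}. If it is $\top$, merge the first two passes into $[p\le w\wedge M_\tau(d)]$, where $\tau=s_1+1<h_{k-1}$ and
\[
M_\tau(d)\ :\quad d>\tau\ \vee\ (d=\tau\wedge p=1).
\]
It remains to see that for $1\le\tau<h_n$ this condition has an $n$-form with only cheap passes. For $\tau=1$ it is the $2$-form $\forall y\in p\;(d>1)$. For $\tau\ge2$ follow Lemma~\ref{lem:thr}, choosing $\tau_2\in[1,h_{n-1}-1]$ as large as possible, and replace $d_2>\tau_2$ by $M_{\tau_2}(d_2)$. Nothing changes when $p>1$. When $p=1$, this lowers $\tau_2$, and with it $\tau$, by one. (For even $n$ the value $\tau_2=1$ occurs only for $\tau=2$, and the form then reduces to $d>1$, as it should.) Lemma~\ref{lem:real2} now applies.
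\end{proof}

\section{Final Theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (a), $t\le g(r)$ holds by Theorem~\ref{thm:flrv}. For $r\le2$ this forces $s=0$ and gives the second inequality. For $r\ge3$ that inequality is Theorem~\ref{thm:upper}. Parts (b) and (c) are Theorems~\ref{thm:short} and~\ref{thm:long}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The combination has $t\le g(r)$. For $r\ge4$ apply Theorem~\ref{thm:main}(b). For $r\le3$ we have $g(r)\le r+1$, so the property or its complement contains only sizes at most $r$. The prefix $\exists^r\forall$ then suffices to list the universe.

(iii) This property has $s=n$ and $t=n+1$. Part (a) requires $3n+1\le3h_{r-1}+1$. For $n\ge6$ this forces $r\ge5$ and $n\le g(r-1)$, and part (b) gives the converse.

(ii) Part (b) shows that $T=g(r-1)+1$ works. By (iii), ``exactly $g(r-1)+1$ elements'' shows that no larger $T$ does.
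\end{proof}

Finally, let $\mathcal A,\mathcal B$ be nonempty sets of linear orders with no size in common. If both have unbounded sizes, Duplicator wins every MS game on them. Otherwise, name them so that $\mathcal A$ contains an order larger than all those in $\mathcal B$. Let $t-1$ be the largest size in $\mathcal B$. Let $s-1$ be the largest size below $t$ in $\mathcal A$, with $s=0$ if there is none.

\begin{cor}
Duplicator wins the $r$-round MS game on $(\mathcal A,\mathcal B)$ if $t>g(r)$ or $2s+t>K(r)$. Spoiler wins it under the hypotheses of Theorem~\ref{thm:main}(b) or~(c).
\end{cor}

\begin{proof}
The last two thresholds of any separating property are at least $s$ and $t$. The property ``the size occurs in $\mathcal A$ or is at least $t$'' separates the sets and attains both values.
\end{proof}

In the example of the Introduction, $s=10$ and $t=12$, and $2s+t=32>K(5)$.

\section{Conclusions}

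Whether $r$ quantifiers express a property of linear orders is governed by two inequalities. One is the bound $t\le g(r)$ known from pairs of orders. The other, $2s+t\le K(r)$, appears only when the game is played on sets.

The characterization falls short of an exact one in two ways, both confined to properties with $t>g(r-1)+1$. We have not computed $r_0$, and we have not decided the cases $K(r)-6\le2s+t\le K(r)$. We do not know whether the answer in those cases depends on $s$ and $t$ alone.

\begin{thebibliography}{9}
\bibitem{BS} F.~Blanchet-Sadri. On dot-depth two. \emph{RAIRO Informatique th\'eorique et applications} 24(6):521--529, 1990.
\bibitem{Beyond} M.~Carmosino, R.~Fagin, N.~Immerman, P.~G.~Kolaitis, J.~Lenchner and R.~Sengupta. Multi-structural games and beyond. \emph{Logical Methods in Computer Science} 20(4), article 27, 2024.
\bibitem{Boolean} M.~Carmosino, R.~Fagin, N.~Immerman, P.~G.~Kolaitis, J.~Lenchner and R.~Sengupta. On the number of quantifiers needed to define Boolean functions. \emph{MFCS 2024}. arXiv:2407.00688.
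\bibitem{Parallel} M.~Carmosino, R.~Fagin, N.~Immerman, P.~G.~Kolaitis, J.~Lenchner, R.~Sengupta and R.~Williams. Parallel play saves quantifiers. arXiv:2402.10293, 2024.
\bibitem{FLRV} R.~Fagin, J.~Lenchner, K.~W.~Regan and N.~Vyas. Multi-structural games and number of quantifiers. \emph{Logical Methods in Computer Science} 21(1), article 10, 2025. arXiv:2104.14709.
\bibitem{FLVW} R.~Fagin, J.~Lenchner, N.~Vyas and R.~Williams. On the number of quantifiers as a complexity measure. \emph{MFCS 2022}. arXiv:2207.00104.
\bibitem{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{Journal of Computer and System Sciences} 22(3):384--406, 1981.
\bibitem{Thomas} W.~Thomas. An application of the Ehrenfeucht--Fra\"iss\'e game in formal language theory. \emph{M\'emoires de la Soci\'et\'e Math\'ematique de France} 16:11--21, 1984.
\end{thebibliography}

\end{document}
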